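\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\ev}{\mathsf e}

\begin{document}

\title{Logarithmic coarsening of the ABC model on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ABC model on $\bb Z$ at an arbitrary fixed asymmetry $q\in(0,1)$, started from the uniform product measure. We prove that the species separate into pure domains which grow on a logarithmic scale, as predicted by Evans, Kafri, Koduvely and Mukamel. At most times up to $T$ the domains have length at least $(1-o(1))\log T/|\log q|$. At all times up to $T$ their lengths, and the integrated currents, are at most a power of $\log T$. The main step holds in every environment: an evenly mixed stretch of $L$ sites blocks the flow of particles for a time $\exp(L^c)$.
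\end{abstract}

\maketitle

\section{Introduction}

The \emph{ABC model} of Evans, Kafri, Koduvely and Mukamel \cite{ekkm1,ekkm2} places a particle of species $A$, $B$ or $C$ at each site of a one-dimensional lattice. The neighboring pairs $BA$, $CB$, $AC$ exchange places at rate $1$, and the pairs $AB$, $BC$, $CA$ at rate $q<1$. Two predictions came with the model. The first is that a large ring ends up divided into three pure domains. The second describes how order appears: a disordered system forms pure domains whose length at time $t$ is of order $\log t/|\log q|$. This coarsening law rests on an Arrhenius argument, a toy model and simulations. It has made the model a standard example of glassy dynamics without disorder; see \cite{e,kbem}, and \cite{zh} for a recent study of a related system.

Much of the rigorous work concerns finite systems in which $q$ depends on the size. For the weakly asymmetric regime $q\to1$ of \cite{cde} we refer to \cite{aclmms,bcp}. In the opposite regime $q\to0$, Misturini \cite{m} proved that a segregated ring, of size at most of order $|\log q|$, stays segregated and moves as a Brownian motion. He left aside the evolution from an arbitrary configuration, pointing to the combinatorial complexity of the metastable states met on the successive time scales.

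Here we follow this evolution on the infinite line, at every fixed $q<1$. Theorem~\ref{main} shows that the uniform product measure separates into pure domains in the cyclic order $ABC$. Their lengths lie between $(1-o(1))\log T/|\log q|$ and a power of $\log T$. We know of no earlier proof that the model coarsens on the line at all.

Theorem~\ref{main} follows from two estimates which allow arbitrary densities. Theorem~\ref{block} says that an evenly mixed stretch stops the current for a stretched exponential time, whatever surrounds it. Theorem~\ref{segr} says that a small current forces segregation.

The Arrhenius argument assumes that each domain sits in a quiet environment, and this is what has to be justified. A long $A$ domain dissolves in linear time if particles $B$ arrive from its left. One must therefore exclude that disordered regions persist and keep supplying the energy to destroy domains. Our method combines a local form of the second law of thermodynamics with a topological argument for a planar height function.

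We borrow several ideas. The passage of single particles across a domain is the mechanism of \cite{ekkm2,m}. The representation of configurations by paths in the triangular lattice is used in \cite{ff}. Tilting by the dissipated heat underlies the fluctuation theorem \cite{ls}, and the comparison of bulk dissipation with boundary flux goes back to Holley and Stroock \cite{hs}. The topological step is in the spirit of the length--area method of Ahlfors \cite{a}.

\section{Notations and results}

\subsection{The ABC process}

Identify $A,B,C$ with $0,1,2\in\bb Z_3$, and fix $q=e^{-\beta}\in(0,1)$. The bond $x$ joins the sites $x$ and $x+1$. For $\eta\in\bb Z_3^{\bb Z}$, it is an \emph{ascent} if $\eta(x+1)=\eta(x)+1$, a \emph{descent} if $\eta(x+1)=\eta(x)-1$, and \emph{unequal} in either case. Let $\sigma^x\eta$ be obtained by exchanging the particles at $x$ and $x+1$. The process $\{\eta_t:t\ge0\}$ jumps from $\eta$ to $\sigma^x\eta$ at the rate $c_x(\eta)$, which is $q$ at an ascent, $1$ at a descent and $0$ otherwise. We construct it from Poisson clocks of rate one attached to the bonds, and write $\mb P_\eta$ for its law started from $\eta$.

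Let $J^\alpha_x(t)$ be the net number of particles of species $\alpha$ which cross the bond $x$ from left to right up to time $t$, and let
\[
D(T)=\max_{\alpha}\,\sup_{t\le T}|J^\alpha_0(t)|.
\]

An interval is \emph{$r$-ordered} if, for some $\alpha$, it contains only the species $\alpha$ and $\alpha+1$, and no $\alpha+1$ in it lies more than $r$ sites to the left of an $\alpha$ in it. A configuration is \emph{$(k,r)$-segregated} in an interval $I$ if every subinterval of $I$ with at most $k$ sites is $r$-ordered. For $k$ much larger than $r$, this means that $I$ consists of pure domains in the cyclic order $ABC$, separated by interfaces of at most $r+1$ sites, and that the domains lying between two interfaces have at least $k-1$ sites.

\subsection{Main results}

\begin{theorem}\label{main}
Let $0<q<1$, and let the variables $\eta_0(x)$ be independent and uniform. There is a constant $K$, and for each $a>0$ a constant $K_a$, such that almost surely the following hold for all large $T$.
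\begin{enumerate}
\item[(i)] For all $t\le T$, $|x|\le T$ and $\alpha$, we have $|J_x^\alpha(t)|\le(\log T)^K$. For all $t\le T$, every subinterval of $[-T,T]$ of length $(\log T)^K$ contains the three species.
\item[(ii)] For all $t\le T$ outside a set of Lebesgue measure $T/\log T$, the configuration $\eta_t$ is $(k,r)$-segregated in $[-(\log T)^a,(\log T)^a]$, where
\[
k=\frac{\log T}{|\log q|}-K_a\log\log T,\qquad r=K_a\log\log T.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In the same setting, the average over $t\in[0,T]$ of the law of $\eta_t$ converges weakly, as $T\to\infty$, to the uniform measure on the three constant configurations.
\end{corollary}

\begin{remark}\rm
The lower bound in (ii) has the constant given by the Arrhenius argument. The upper bound in (i) rules out every power law, but we do not prove it with $K=1$. Nor do we prove (ii) at a prescribed time $t$.
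\end{remark}

\subsection{Results for an arbitrary initial configuration}

We call $\eta$ \emph{$(L,\Delta)$-balanced} if, in every subinterval of $[-L,L]$, the numbers of particles of any two species differ by at most $\Delta$. Nothing is required outside $[-L,L]$. In the next two theorems, $K$ and $T_0$ depend only on $q$.

\begin{theorem}\label{block}
Let $T\ge T_0$, $\Delta\ge1$ and $L\ge\Delta(\log T)^K$. For every $(L,\Delta)$-balanced configuration $\eta$,
\[
\mb P_\eta[D(T)>3L]\le T^{-3}.
\]
\end{theorem}

\begin{theorem}\label{segr}
Let $T\ge T_0$, and let $k,r\ge1$ be integers with $k\le\log T/\beta$. For every $\eta$, with $\mb P_\eta$-probability at least $1-T^{-3}$, the set of times $t\le T$ at which $\{1,\dots,k\}$ is not $r$-ordered has measure at most
\[
(\log T)^K\big[(1+D(T))^2q^{-k}+Tq^r\big].
\]
\end{theorem}

\begin{remark}\rm
Take any configuration, with any densities. For each $j\ge2$, write the pattern $ABCABC\cdots$ on the sites within distance $2^j$ of $4^j$. This changes a set of density zero. Since $|J_x^\alpha-J_0^\alpha|\le|x|$, Theorem~\ref{block} shows that $D(T)$ is now at most a power of $\log T$, and Theorem~\ref{segr} gives conclusion (ii) of Theorem~\ref{main}. Thus no state carrying a current is stable under such changes. Whether an unmodified product measure with unequal densities coarsens forever is not settled here.
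\end{remark}

Constants $c_0,C_0>0$ depend only on $q$ and may change from line to line. We write $\poly(n)$ for a quantity bounded by $n^{C_0}$. The integer $n$ and the time $T$ are always large in terms of $q$.

\section{Sketch of the proofs}

Cut the line into blocks of $n$ sites, with $n$ of order $\log T$. A block is called regular if it consists of domains in cyclic order whose interfaces fluctuate without touching each other. A jump to or from an irregular state is called an event.

On a closed interval the dynamics is reversible. Sections~\ref{sec:lay} and~\ref{sec:hardy} show that there the irregular configurations are controlled by the Dirichlet form, with a constant polynomial in $n$. The relaxation time is exponential, but the time needed to cross a domain of length $k$ and the time needed to lower the energy are both about $q^{-k}$, and these two factors cancel. In this way all metastable time scales are treated at once.

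Between its events a block insulates its two sides from each other. In Section~\ref{sec:heat} we deduce that, in any environment, each event dissipates on average an amount of heat at least $1/\poly(n)$, up to a boundary term which counts only events.

Now draw the configuration as a planar path, with one direction for each species. Heat is the signed area swept by this path, so the path can move only by sweeping positive area. A balanced stretch is a path crumpled near one point. To get away from that point it must wind around it many times, and these windings cannot be undone. Since the length of the path is conserved, it cannot go far. This is made precise in Sections~\ref{sec:wind} and~\ref{sec:proofs}.

\section{The layered configurations}\label{sec:lay}

For a finite interval $I$ and $\eta\in\Omega_I:=\bb Z_3^I$, let
\[
E(\eta)=\#\{x<z:\eta(z)=\eta(x)-1\},\qquad \pi(\eta)=q^{E(\eta)}.
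\]
A jump at a descent lowers $E$ by one. Hence the dynamics confined to $I$ is reversible for the unnormalized measure $\pi$, whatever the particle numbers. We write $\pi(f;S)=\sum_{\eta\in S}\pi(\eta)f(\eta)$ and
\[
\mc D(f)=\sum_{\eta}\ \sum_{x\text{ descent of }\eta}\pi(\eta)[f(\sigma^x\eta)-f(\eta)]^2 .
\]
If we fix the configuration outside a subinterval and the particle numbers inside it, then $\pi$ is proportional to the corresponding measure of the subinterval. In this section and the next, $I=\{1,\dots,n\}$ and
\[
m=\lceil 20\beta^{-1}\log n\rceil,\qquad\text{so that }q^m\le n^{-20}.
\]

\subsection{Lifts and basins}

A \emph{lift} of $\eta$ is a function $y:I\to\bb Z$ with $y\equiv\eta\pmod 3$ and $|y(x+1)-y(x)|\le1$. It is unique up to a multiple of $3$. Its values are called \emph{colors}. An \emph{inversion} is a pair $x<z$ with $y(x)>y(z)$, and its length is $z-x$. We call $\eta$ \emph{layered} if $y(z)\ge y(x)-1$ for all $x<z$, and \emph{frozen} if $y$ is nondecreasing.

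Let $\omega$ be frozen. Number its colors $0,\dots,p$, and let $L_0,\dots,L_p$ be the lengths of its domains. The domains $1,\dots,p-1$ are called \emph{interior}. Set
\[
u_j=L_0+\dots+L_{j-1},\qquad k(\omega)=\min_{0<j<p}L_j ,
\]
with $k(\omega)=\infty$ if $p\le1$. The \emph{basin} $\mc G_\omega$ is the set of layered configurations whose lift is a rearrangement of that of $\omega$. The basins partition the layered configurations.

For $\eta\in\mc G_\omega$ and $1\le j\le p$, the word $\zeta_j(x)=\mb 1\{y(x)\ge j\}$ has $u_j$ zeros. Let $a_j$ be the position of its first one and $b_j$ that of its last zero. Then
\begin{equation}\label{constr}
a_{j+1}-b_j\ge2\qquad(0<j<p).
\end{equation}
Conversely, words with $u_j$ zeros satisfying \eqref{constr} define an element of $\mc G_\omega$ through $y=\sum_j\zeta_j$. The sites strictly between $b_j$ and $a_{j+1}$ form the \emph{core} of color $j$. It is a run of color $j$, flanked by $j-1$ on the left and $j+1$ on the right.

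A jump from $\eta\in\mc G_\omega$ changes exactly one word, by $10\to01$ at rate $1$ or by $01\to10$ at rate $q$. If \eqref{constr} survives, the jump transposes the lift and stays in $\mc G_\omega$. Otherwise it occurs at an ascent and destroys a core with one site. The new configuration then has two consecutive descents, and is not layered.

Let $\nu$ be the law of independent words $\zeta_j$ with $u_j$ zeros and weights $q^{\operatorname{inv}(\zeta_j)}$, where $\operatorname{inv}$ counts the pairs formed by a one and a later zero. Its normalizing constants $Z(u_j)$ are Gaussian binomial coefficients, so $1\le Z(u)\le\prod_{l\ge1}(1-q^l)^{-1}$. Let $w(\omega)=\pi(\mc G_\omega)$, and let $\pi_\omega$ be $\pi$ conditioned on $\mc G_\omega$. Then $\pi_\omega$ is $\nu$ conditioned on \eqref{constr}, and
\begin{equation}\label{mass}
w(\omega)=q^{E(\omega)}\,\nu[\eqref{constr}\text{ holds}]\prod_jZ(u_j).
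\end{equation}

Exchanging the letters of an inversion of length $d$ lowers $\operatorname{inv}$ by $d$. Hence
\begin{equation}\label{inv}
\nu[\zeta_j\text{ has an inversion of length at least }d]\le n^2q^d .
\end{equation}
We have $a_{j+1}-b_j-1=L_j-(b_j-u_j)-(u_{j+1}+1-a_{j+1})$. The two brackets are independent and nonnegative, and each, when positive, is at most the length of an inversion. So \eqref{inv} gives, for integers $k\ge0$,
\begin{equation}\label{core}
\nu[a_{j+1}-b_j-1\le k]\le n^5q^{L_j-k}.
\end{equation}
In particular, if $k(\omega)\ge m$, then \eqref{constr} fails with $\nu$-probability at most $n^{-14}$, and $\pi_\omega\le2\nu$.

\subsection{Relaxation inside a basin}

Write $f_\omega=\pi_\omega(f)$, and let $\mc D_\omega$ be the part of $\mc D$ coming from jumps inside $\mc G_\omega$.

\begin{lemma}\label{poinc}
If $k(\omega)\ge m$, then $\pi((f-f_\omega)^2;\mc G_\omega)\le3n^2\mc D_\omega(f)$.
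\end{lemma}

\begin{proof}
Call \emph{free} the chain in which the words evolve independently, and \emph{restricted} the chain in which jumps violating \eqref{constr} are suppressed. Run all copies with the same clocks. Order words by their partial sums $H(x)=\sum_{z\le x}\zeta(z)$. The free dynamics preserves this order. The set defined by \eqref{constr} is decreasing and only upward jumps are suppressed, so every restricted copy stays below the maximal free copy.

We use the exponential transform of \cite{g,gpr}. The free generator maps $\Psi(x)=q^{x/2-H(x)}$ to
\[
\sqrt q\,[\Psi(x-1)+\Psi(x+1)]-(1+q)\Psi(x),\qquad 0<x<n .
\]
So the expected difference between the values of $\sum_x\Psi(x)$ for the maximal and minimal copies decays at rate at least $(1-\sqrt q)^2$. This difference is initially at most $nq^{-n/2}$, and it is at least $(1-q)q^{n/2}$ while the copies differ. Thus all free copies coalesce within time $n^2$ with probability $1-o(1)$.

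After coalescence the maximal copy agrees with a stationary one. The total jump rate is at most $n^2$, so a stationary copy violates \eqref{constr} during $[n^2,2n^2]$ with probability at most $(1+n^4)n^{-14}$. If it does not, the restricted copies move freely during this period, and they coalesce with probability $1-o(1)$. Hence all restricted copies agree at time $2n^2$ with probability at least $1/2$. The spectral gap of the restricted chain is therefore at least $(\log2)/(2n^2)$.
\end{proof}

\section{A Hardy inequality on an interval}\label{sec:hardy}

Let $\mc S_{k,r}$ be the set of configurations which are not layered, or have a core with at most $k$ sites, or have an inversion of length greater than $r$.

\begin{proposition}\label{hardy}
There is a constant $K_1$ such that, for all integers $k,r\ge0$ and all $f$,
\[
\pi(f^2;\mc S_{k,r})\le n^{K_1}\big[q^{-k}\mc D(f)+(q^{n/10-k}+q^r)\,\pi(f^2)\big].
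\]
\end{proposition}

\subsection{Hops between basins}

Let $\omega$ be frozen and $0<i<p$. The \emph{hop of type $i$} moves one particle of domain $i-1$ across the domains $i$ and $i+1$. There it joins domain $i+2$, which is created if $i+1=p$. The hop changes $E$ by $L_i-L_{i+1}$, and its \emph{level} is $E(\omega)+L_i$. Hops to the left are defined by the symmetry $(x,\alpha)\to(-x,-\alpha)$ of the model. A hop from $\omega$ to $\omega'$ is \emph{admissible} if both are frozen and $k(\omega),k(\omega')\ge m$. In that case $L_i,L_{i+1}\ge m$.

\begin{lemma}\label{hop}
Summing over admissible hops, with $L_i$ the length of the first domain crossed,
\[
\sum w(\omega)q^{L_i}(f_\omega-f_{\omega'})^2\le\poly(n)\,\mc D(f).
\]
\end{lemma}

\begin{proof}
Consider a hop to the right. Let $S$ be the set of families of words such that:
\begin{itemize}
\item $\zeta_i$ is the sorted word with its last zero moved $L_i-1$ steps to the right;
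\item $\zeta_{i+1}$ is sorted;
\item no other word has an inversion of length $m/4$ or more.
\end{itemize}
These families satisfy \eqref{constr}. By \eqref{inv} and the bound on $Z$, we have $\pi(S)\ge c_0w(\omega)q^{L_i}$.

For $\eta\in S$, the four sites starting at $u_{i+1}-1$ have colors $i-1,i,i+1,i+1$. Move the first of these particles two steps to the right, and call the result $\eta'$. The first jump is at an ascent and the second at a descent. So $\pi(\eta')=\pi(\eta)$, and both jumps have weight $q\pi(\eta)$ in $\mc D$. The four colors become $i,i+1,i+2,i+1$. All colors to the left of the moved particle are at most $i+1$, and all those to its right are at least $i+1$. Hence $\eta'\in\mc G_{\omega'}$. The map $\eta\mapsto\eta'$ is injective.

Now multiply
\[
(f_\omega-f_{\omega'})^2\le3(f_\omega-f(\eta))^2+3(f(\eta)-f(\eta'))^2+3(f(\eta')-f_{\omega'})^2
\]
by $\pi(\eta)$, sum over $S$, and apply Lemma~\ref{poinc} to the outer terms. Each basin and each jump is involved in $O(n)$ hops, and the result follows.
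\end{proof}

A \emph{series} is a sequence of at most $m$ hops across the same two domains, in the same direction. The next lemma shows that whenever a domain can be crossed, a large amount of energy can be released without crossing a higher barrier.

\begin{lemma}\label{descent}
Let $2m\le k(\omega)\le n/10$ and $\Phi=E(\omega)+k(\omega)$. At most four series of admissible hops, all of level at most $\Phi$, lead from $\omega$ to a configuration $\omega^*$ with
\[
E(\omega^*)\le\Phi-n/10\qquad\text{or}\qquad E(\omega^*)+k(\omega^*)\le\Phi-m^2 .
\]
\end{lemma}

\begin{proof}
Write $k=k(\omega)$ and choose an interior domain $i$ with $L_i=k$. By symmetry we may assume that $L_{i+1}+\dots+L_p\ge9n/20$. If $L_{i+1}\ge n/10$, one hop of type $i$ gives the first alternative. Otherwise $i+1<p$, the difference $d=L_{i+1}-k$ is nonnegative, and $L_{i+2}\ge k$.

Suppose that $L_{i-1}>m$. Make $m$ hops of type $i$, which lower $E$ by $md$. If $d\ge m$, stop. If $d<m$, continue with $m$ hops of type $i+1$. Each of these changes $E$ by $L_{i+1}-(L_{i+2}+m)\le d-m$, and has level at most $E(\omega)-md+k+d\le\Phi$. In both cases $E$ has dropped by at least $m^2$. The interior domains have kept length at least $m$, and domain $i$ is still interior, of length at most $k$. This gives the second alternative.

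Suppose that $L_{i-1}\le m$, so that $i=1$. Make $L_0$ hops of type $1$. The result $\omega'$ has domain lengths $L_1,L_2,L_3+L_0,L_4,\dots$, and
\[
2m\le k(\omega')\le L_2<n/10,\qquad E(\omega')+k(\omega')\le E(\omega)-d+L_2=\Phi .
\]
Start again from $\omega'$. Its first domain is longer than $m$ and its last domain has not shrunk. So this case occurs at most once at each end of the interval.
\end{proof}

\subsection{Proof of Proposition~\ref{hardy}}

Let $\mc G$ be the union of the basins with $k(\omega)\ge2m$. Lemma~\ref{crude} in the Appendix states that, for every $g$,
\begin{equation}\label{crudeeq}
\pi(g^2;\mc G^c)\le\poly(n)\,\mc D(g)+\pi(g^2;\mc G).
\end{equation}
Set
\[
X=\pi(f^2;\mc G^c),\qquad \Sigma=\sum_{k(\omega)\ge2m}w(\omega)q^{k(\omega)}f_\omega^2 .
\]

Let $\tilde f$ equal $f_\omega$ on each basin contained in $\mc G$, and vanish on $\mc G^c$. Put $g=f-\tilde f$. A jump leaving a basin starts from a configuration with a core of one site and ends at one which is not layered. So $\mc D(\tilde f)\le\poly(n)\Sigma$, by \eqref{core}. By Lemma~\ref{poinc}, $\pi(g^2;\mc G)\le3n^2\mc D(f)$. Since $g=f$ on $\mc G^c$, \eqref{crudeeq} gives
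\begin{equation}\label{X}
X\le\poly(n)\,[\mc D(f)+\Sigma].
\end{equation}

We next bound $\Sigma$. The terms with $k(\omega)>n/10$ add up to at most $q^{n/10}\pi(f^2)$. For any other $\omega$, follow the path of Lemma~\ref{descent}. A series changes only three of the numbers $u_j$, if we allow the values $0$ and $n$, for which $Z=1$. Hence, by \eqref{mass}, every $\omega'$ on the path satisfies
\[
w(\omega)q^{k(\omega)}\le C_0\,w(\omega')\,q^{\Phi-E(\omega')} .
\]
If the next hop first crosses a domain of length $L$, the last factor is at most $q^L$. At the endpoint it is at most $q^{n/10}+q^{m^2+k(\omega^*)}$.

By the Cauchy--Schwarz inequality, $f_\omega^2$ is at most $2f_{\omega^*}^2$ plus $8m$ times the sum of the squared increments along the path. A given $\omega'$ lies on the paths of only $\poly(n)$ configurations $\omega$, because $\omega$ is recovered by undoing at most four series. Finally, the basins with $m\le k(\omega^*)<2m$ lie in $\mc G^c$. Lemma~\ref{hop} therefore yields
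\begin{equation}\label{Sigma}
\Sigma\le\poly(n)\big[\mc D(f)+q^{n/10}\pi(f^2)+q^{m^2}(\Sigma+X)\big].
\end{equation}

Since $q^{m^2}$ decays faster than every power of $n$, \eqref{X} and \eqref{Sigma} give
\[
X+\Sigma\le\poly(n)\,[\mc D(f)+q^{n/10}\pi(f^2)].
\]
To conclude, note that
\[
\pi(f^2;\mc S_{k,r})\le X+2\pi(g^2;\mc G)+2\sum_{k(\omega)\ge2m}w(\omega)f_\omega^2\,\pi_\omega(\mc S_{k,r}),
\]
and that $\pi_\omega(\mc S_{k,r})\le2n^6q^{k(\omega)-k}+2n^3q^r$ by \eqref{inv} and \eqref{core}. \qed

\section{The heat dissipated in a rectangle}\label{sec:heat}

We return to the process on $\bb Z$, with an arbitrary initial configuration. Given $T$, let $n$ be the least multiple of $10$ with $n\ge20(1+\beta^{-1})\log T$, and let $\lambda=q^{n/10}$. Then $e^{-n}\le T^{-20}$ and $\lambda\le T^{-2}$.

Block $i$ is the interval $\Lambda_i=i(n+1)+\{1,\dots,n\}$. Consecutive blocks are separated by one site, so each bond touches exactly one block. A block is \emph{regular} if its configuration is not in $\mc S_{0,n/10}$. An \emph{event} of block $i$ is a jump at a bond touching $\Lambda_i$ such that the block is irregular just before or just after it. Let $N_i=N_i(s,t)$ be the number of events of block $i$ during $(s,t]$.

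Let $v_A,v_B,v_C$ be unit vectors in the plane, each obtained from the previous one by a rotation of $2\pi/3$. We measure area with $[z,z']=\frac2{\sqrt3}\det(z,z')$, so that $[v_\alpha,v_{\alpha+1}]=1$. Define the height function by
\[
h(0,t)=-\sum_\alpha J_0^\alpha(t)v_\alpha,\qquad h(x,t)-h(x-1,t)=v_{\eta_t(x)} .
\]
Since $\sum_\alpha J^\alpha_0=0$, we have $D(T)\le\sup_{t\le T}|h(0,t)|\le3D(T)$. A jump at the bond $x$ moves only the vertex $h(x,\cdot)$. It changes the integral of $\frac12[z,dz]$ along the path by $+1$ at a descent and by $-1$ at an ascent.

\subsection{Regular blocks as walls}

For a regular block with lift $y$, let $j$ be the $(n/2)$-th smallest of the $n$ values of $y$. Let $\eta^+$ and $\eta^-$ be the reductions modulo $3$ of $\max(y,j)$ and $\min(y,j)$. For an irregular block put $\eta^\pm=\eta$.

Fix $a<b$, and let $I$ be the smallest interval containing $\Lambda_a$ and $\Lambda_b$. Define $\xi\in\Omega_I$ as $\eta^+$ on $\Lambda_a$, $\eta^-$ on $\Lambda_b$, and $\eta$ in between. Let $\hat h$ be the path with steps $v_{\xi(x)}$, $x\in I$, which agrees with $h$ between the two end blocks.

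\begin{lemma}\label{wall}
At each unequal bond of $\xi$, the configurations $\xi$ and $\eta$ carry the same pair of species. Consider a jump of $\eta$ at a bond $x$ which is not an event of block $a$ or $b$. If $x$ is an unequal bond of $\xi$, then $\xi$ becomes $\sigma^x\xi$. Otherwise $\xi$ does not change. In both cases the endpoints of $\hat h$ stay fixed.
\end{lemma}

\begin{proof}
We treat the left block, taking $a=0$; the right block is similar. We may assume that the block is regular. As there is no inversion longer than $n/10$, the value $y(1)$ is among the $n/10+1$ smallest, and $y(n)$ among the $n/10+1$ largest. So $y(1)\le j\le y(n)$, and $\eta^+(n)=\eta(n)$. At an unequal bond of $\max(y,j)$ both colors are at least $j$. This proves the first claim.

Now let the block be regular before and after the jump. A jump inside the block transposes the lift, so it preserves $j$ and transposes $\max(y,j)$. A jump at the bond $0$ or $n$ changes only $y(1)$ or $y(n)$, and it preserves $j$ by the remark on ranks. In the first case $\max(y,j)$ is unchanged. In the second case $\eta^+(n)=\eta(n)$ remains true. Thus $\hat h$ either stays as it is or moves at the interior vertex $x$ alone.
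\end{proof}

Call a jump \emph{inner} if it occurs at an unequal bond of $\xi$ and is not an event of block $a$ or $b$. The \emph{heat} $Q=Q_{a,b}(s,t)$ is the number of inner jumps at descents minus the number at ascents, during $(s,t]$.

\begin{lemma}\label{second}
For $a<i<b$, let $U_i$ be a function on $\Omega_{\Lambda_i}$ such that $|U_i|\le2$ and $\pi(U_if^2)\le\mc D(f)$ for all $f$. With probability at least $1-e^{-n}$, for all $t\le T$,
\[
\sum_{a<i<b}\int_0^tU_i(\eta_s)\,ds\le\frac\beta2Q+C_0n(N_a+N_b+b-a),
\]
where $Q$, $N_a$ and $N_b$ refer to $(0,t]$.
\end{lemma}

\begin{proof}
Put $U=\sum U_i$. On $\ell^2(\Omega_I)$ define the symmetric operator
\[
\mc Hu(\xi)=\sum_{x\text{ unequal}}\big[c_x(\xi)u(\xi)-\sqrt q\,u(\sigma^x\xi)\big].
\]
Then $\langle u,\mc Hu\rangle=\mc D(u/\sqrt\pi)$. The blocks are disjoint, so the hypothesis gives $\mc H\ge U$ as quadratic forms.

An event of block $a$ or $b$ can change $\xi$ only on these two blocks and the adjacent sites of $I$. Let $\Gamma(\xi,\xi')$ be $1$ if $\xi$ and $\xi'$ agree outside this set of at most $2n+2$ sites, and $0$ otherwise. With $\varepsilon_0=\frac12\lambda3^{-2n-2}$, the matrix
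\[
\mc K=\lambda+\mc H-U-\varepsilon_0\Gamma
\]
satisfies $\mc K\ge\lambda/2$. Its off-diagonal entries are nonpositive, so $\mc K^{-1}=\int_0^\infty e^{-t\mc K}dt$ has nonnegative entries. Its diagonal entries are at most $3|I|$. Hence $u=\mc K^{-1}\mb 1$ satisfies
\begin{equation}\label{ubound}
(3|I|)^{-1}\le u\le2\lambda^{-1}3^{|I|/2}.
\end{equation}

Define $\gamma$ by $e^{-\gamma}=\varepsilon_0/(2n+2)$, so that $\gamma\le C_0n$, and set
\[
\mc M_t=u(\xi_t)\exp\Big\{-\frac\beta2Q+\int_0^t(U-\lambda)\,ds-\gamma(N_a+N_b)\Big\}.
\]
We compute its drift, leaving out the exponential factor. By Lemma~\ref{wall}, an inner jump contributes $\sqrt q\,u(\sigma^x\xi)-c_x(\xi)u(\xi)$. An event of block $a$ or $b$ contributes at most $e^{-\gamma}\Gamma u(\xi)-c_x(\eta)u(\xi)$, and at most $2n+2$ bonds can produce one. Other jumps contribute nothing. Every unequal bond of $\xi$ falls under one of the first two cases, with $c_x(\eta)=c_x(\xi)$. So the drift is at most
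\[
-\mc Hu+\varepsilon_0\Gamma u+(U-\lambda)u=-\mc Ku<0 .
\]
Thus $\mc M$ is a nonnegative supermartingale, and $\sup_t\mc M_t\le e^n\mc M_0$ with probability at least $1-e^{-n}$. Take logarithms and use \eqref{ubound} and $\lambda T\le1$.
\end{proof}

\subsection{Heat as area}

Let $z_i(t)$ be the value of $h(i(n+1),\cdot)$ just after the last event of block $i$ up to time $t$, or at time $0$ if there is none. Take $a=i$ in Lemma~\ref{wall}. The left endpoint of $\hat h$ is constant between the events of block $i$, and it lies within $2n$ of $h(i(n+1),t)$. Therefore
\begin{equation}\label{anchor}
|z_i(t)-h(i(n+1),t)|\le4n .
\end{equation}
In particular, $|z_{i+1}-z_i|$ and the jumps of $z_i$ are at most $C_0n$.

If an event $\ev$ of block $i$ moves $z_i$ from $z$ to $z'$, the polygon through the points $z_l$ sweeps the signed area
\[
\delta_\ev=\tfrac12[z'-z,\,z_{i+1}-z_{i-1}],\qquad|\delta_\ev|\le C_0n^2 .
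\]
Let $F_i=F_i(s,t)$ be the sum of $\delta_\ev$ over the events of block $i$ in $(s,t]$.

\begin{lemma}\label{area}
For every time interval, $\big|Q-\sum_{a<i<b}F_i\big|\le C_0n^2(N_a+N_b+b-a)$.
\end{lemma}

\begin{proof}
Consider the closed curve which goes straight from $z_a$ to the start of $\hat h$, follows $\hat h$, goes straight to $z_b$, and returns along the polygon. Let $\mc A$ be the integral of $\frac12[z,dz]$ around it. Joining each $z_i$ to a nearby vertex of $\hat h$ splits the curve into $O(b-a)$ loops of length $O(n)$. Hence $|\mc A|\le C_0n^2(b-a)$. An event of block $a$ or $b$ affects a bounded number of these loops, and so changes $\mc A$ by $O(n^2)$. By Lemma~\ref{wall}, any other jump changes $\mc A$ by the increment of $Q-\sum_{a<i<b}F_i$.
\end{proof}

\begin{proposition}\label{rect}
Let $\kappa=n^{-K_1-2}$. With probability at least $1-T^{-4}$ the following hold. No clock of a bond touching a block $|i|\le2T^2$ rings more than $n^2T$ times up to time $T$, and $N_i(0,T)\le n^3T$ for these blocks. Moreover, for all $-2T^2\le a\le b\le2T^2$ and $0\le s\le t\le T$,
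\begin{equation}\label{R}
\sum_{i=a}^b(F_i-\kappa N_i)\ge-n^5(N_a+N_b+b-a+1).
\end{equation}
\end{proposition}

\begin{proof}
Let $V_i$ be the indicator that block $i$ is irregular. By Proposition~\ref{hardy}, Lemma~\ref{second} applies to $U_i=n^{-K_1}V_i-2\lambda$.

Let $N_i'$ count the events of block $i$ which start from an irregular state. Then $N_i\le2N_i'+1$, and the intensity of $N'_i$ is at most $(n+1)V_i$. So $\exp\{N_i'-2(n+1)\int V_i\}$ is a supermartingale. With probability at least $1-e^{-n}$, therefore, $N_i\le C_0n(1+\int V_i)$ at all times.

Apply these two bounds from each integer time $s$, by the Markov property. Together they give
\[
\kappa\sum_{a<i<b}N_i\le Q+C_0n(N_a+N_b+b-a).
\]
By Lemma~\ref{area} and the bound on $\delta_\ev$, we obtain \eqref{R} for integer $s$, with $C_0n^2$ in place of $n^5$. The case $a=b$ is trivial.

A clock rings more than $n$ times in a unit interval with probability at most $e^{-n}$. Exclude this for all relevant bonds and all intervals $[l,l+1]$ with integer $0\le l\le T$. This gives the first assertions. It also shows that rounding $s$ down to an integer costs at most $C_0n^4(b-a+1)$. We have excluded $O(T^5)$ events, each of probability at most $e^{-n}\le T^{-20}$.
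\end{proof}

\section{Windings of the height function}\label{sec:wind}

This section is deterministic. We work on the event of Proposition~\ref{rect}.

Given $R\ge1$, let $g(u)=e^{-|u|/R}/(2R)$ and $G(u)=\int_{-\infty}^ug$. For a unit vector $\theta$, use the coordinates $z^1=\langle z,\theta\rangle$ and $z^2=[\theta,z]$. For $\mu\ge0$ define a one-form and a function on the plane by
\[
\vartheta_\mu=\operatorname{Av}_\theta\,G(z^1-\mu)g(z^2)\,dz^2,\qquad
\phi_\mu=\operatorname{Av}_\theta\,g(z^1-\mu)g(z^2),
\]
where $\theta$ is averaged over the unit circle. Then $d\vartheta_\mu$ is $\phi_\mu$ times our area form. Up to normalization, $\vartheta_\mu$ is a smoothed angle form which counts the windings of radius larger than $\mu+R$.

\begin{lemma}\label{forms}
The function $\log\phi_\mu(z)$ is $C_0/R$-Lipschitz in $(\mu,z)$, and $|\partial_\mu\vartheta_\mu|\le C_0\phi_\mu$. Moreover $\phi_0(z)\ge c_0R^{-2}$ for $|z|\le R$, and
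\begin{equation}\label{formbounds}
|\vartheta_\mu(z)|+R\phi_\mu(z)\le\frac{C_0}{R+\mu+|z|},\qquad|\vartheta_\mu(z)|\le\frac{C_0|z|}{R^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first three claims are immediate from the formulas. Since $Rg\le G$, the first bound in \eqref{formbounds} reduces to a bound on $\operatorname{Av}_\theta G(z^1-\mu)g(z^2)$. This average is at most $1/R$, and at most $\operatorname{Av}_\theta g(z^2)\le C_0/|z|$. If $|z|\le\mu/2$, it is also at most $e^{-\mu/(2R)}/R\le C_0/\mu$. For the second bound, $\vartheta_\mu$ vanishes at the origin by symmetry, and it is $C_0R^{-2}$-Lipschitz.
\end{proof}

Let $\varepsilon=\kappa n^{-2}$ and $i_*=\lfloor T^2\rfloor$. Given an integer $1\le i_0\le T^2/4$, put $\mu_i=\varepsilon(|i|-i_0)_+$ and
\[
\mc W(t)=\sum_{i=-i_*}^{i_*-1}\int_{z_i(t)}^{z_{i+1}(t)}\vartheta_{\mu_i},\qquad
Y(t)=\sum_{|i|\le i_*}\frac1{R+\mu_i+|z_i(t)|},
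\]
where the integrals are along segments. For an event $\ev$ of block $i$, write $i(\ev)=i$, and let $\phi_\ev$ be the value of $\phi_{\mu_i}$ at the position of $z_i$ just before the event.

\begin{proposition}\label{wind}
There is $R_0=\poly(n)$, with $R_0\ge n^4/\kappa$, such that for all $R\ge R_0$, all $i_0$ as above and all $t\le T$, we have $|\mc W(t)|\le C_0nY(t)$ and
\begin{equation}\label{windeq}
\kappa\sum_{\ev}\phi_\ev\le C_0\big(nY(t)+|\mc W(0)|+1\big).
\end{equation}
The sum runs over the events up to time $t$ with $|i(\ev)|<i_*$.
\end{proposition}

\begin{proof}
The bound on $\mc W$ follows from \eqref{formbounds}. We prove \eqref{windeq} in three steps.

\smallskip\noindent\emph{Step 1: smoothing in space.}
Let $W=\lceil4n^5/\kappa\rceil$ and $\rho=nW$. Define $\chi(d)=(1-1/W)^{|d|}$ for $|d|\le\rho$, and $\chi(d)=0$ otherwise. For $|j|\le i_*$ and a given time interval, put $S_j=\sum_i\chi(i-j)N_i$.

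Average \eqref{R} over $[a,b]=[j-l,j+l]$, where $l\in\{0,\dots,\rho\}$ has the law with $P[l\ge d]=\chi(d)$. The values $l<\rho$ contribute at most $2S_j/W$ to the mean of $N_a+N_b$. The value $l=\rho$ contributes at most $2e^{-n}n^3T\le1$. Hence, with $\Theta=n^5(2\rho+2)$,
\begin{equation}\label{smooth}
\sum_i\chi(i-j)F_i\ge\frac\kappa2S_j-\Theta .
\end{equation}

\smallskip\noindent\emph{Step 2: inserting the weights $\phi_\ev$.}
Let $S_*=8\Theta/\kappa$. Cut $(0,t]$ into consecutive intervals with $S_*\le S_j\le S_*+1$, followed by a last interval with $S_j<S_*$. On each interval but the last, the left side of \eqref{smooth} is at least $3\kappa S_j/8$.

During one interval, block $j$ has at most $S_*+1$ events. So all points $z_i$ with $|i-j|\le\rho$ stay within $C_0n(S_*+1+\rho)=\poly(n)$ of the final position $z$ of $z_j$. By Lemma~\ref{forms} we can choose $R_0=\poly(n)$ so that every relevant $\phi_\ev$ differs from $\phi_{\mu_j}(z)$ by a relative error at most $\kappa n^{-3}$. Since $|\delta_\ev|\le C_0n^2$, the sum of $\chi(i(\ev)-j)\phi_\ev(\delta_\ev-\kappa/4)$ is then nonnegative on each interval but the last. Bounding the last one trivially,
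\[
\sum_{\ev\text{ up to time }t}\chi(i(\ev)-j)\,\phi_\ev\Big(\delta_\ev-\frac\kappa4\Big)\ge-C_0n^2S_*\,\phi_{\mu_j}(z_j(t)).
\]

Sum over $|j|\le i_*$ and divide by $\sum_d\chi(d)\ge1$. The coefficient of an event becomes $1$ if $|i(\ev)|\le i_*-\rho$, and $0$ if $|i(\ev)|>i_*+\rho$. The remaining blocks have at most $T\poly(n)$ events in all. For these, $\mu_i\ge\varepsilon T^2/2$, so by \eqref{formbounds} their total contribution tends to zero. Using \eqref{formbounds} again, and increasing $R_0$ if necessary, we get
\begin{equation}\label{weighted}
\sum_{|i(\ev)|<i_*}\phi_\ev\Big(\delta_\ev-\frac\kappa4\Big)\ge-Y(t)-1 .
\end{equation}

\smallskip\noindent\emph{Step 3: Stokes' theorem.}
Let an event $\ev$ with $|i(\ev)|<i_*$ move $z_i$ from $z$ to $z'$. The oriented triangles $\tau=(z_{i-1},z',z)$ and $\tau'=(z,z',z_{i+1})$ have signed areas adding up to $\delta_\ev$. The increment of $\mc W$ is
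\[
\int_\tau d\vartheta_{\mu_{i-1}}+\int_{\tau'}d\vartheta_{\mu_i}+\int_z^{z'}(\vartheta_{\mu_{i-1}}-\vartheta_{\mu_i}).
\]
By Lemma~\ref{forms}, this differs from $\phi_\ev\delta_\ev$ by at most $C_0\phi_\ev(n^3/R+\varepsilon n)\le\kappa\phi_\ev/8$. The events of the blocks $\pm i_*$ change $\mc W$ by at most $C_0n^4T/(\varepsilon T^2)\le1$ in total. Together with \eqref{weighted}, this gives
\[
\mc W(t)-\mc W(0)\ge\frac\kappa8\sum_\ev\phi_\ev-Y(t)-2,
\]
and \eqref{windeq} follows.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{block}]
We show that $D(T)\le3L$ on the event of Proposition~\ref{rect}. If $L>T^{3/2}$, this follows from the bound on the number of rings. Otherwise take $R=R_0\Delta$ and $i_0=\lfloor L/(4n)\rfloor$. As $n\le C_0\log T$, we have $L>R$ and $i_0\ge1$ when $K$ is large.

The balance condition gives $|z_i(0)|\le2\Delta$ for $|i|\le2i_0+1$. For $|i|>2i_0$ we have $\mu_i\ge\varepsilon|i|/2$, so
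\[
\sum_{2i_0<|i|\le i_*}\frac1{\mu_i}\le\frac{C_0n}\varepsilon .
\]
Use the second bound in \eqref{formbounds} for $|i|\le2i_0$, and the first for the other blocks. This gives
\[
|\mc W(0)|\le C_0\Big(\frac{i_0n\Delta}{R^2}+\frac{n^2}\varepsilon\Big).
\]

Suppose that $D(T)>3L$. Then $|h(0,t)|>3L$ for some $t\le T$. By \eqref{anchor}, $|z_i(t)|\ge L$ for all $|i|\le2i_0$, and so $Y(t)\le C_0n/\varepsilon$.

For $|i|\le i_0$, the point $z_i$ starts in the disc of radius $R/2$ and has left the disc of radius $R$ by time $t$. Its steps are at most $C_0n$. So block $i$ has at least $c_0R/n$ events with $\phi_\ev\ge c_0R^{-2}$. Proposition~\ref{wind} now gives
\[
\frac{c_0\kappa\,i_0}{nR}\le C_0\Big(\frac{i_0n}{R_0R}+\frac{n^2}\varepsilon\Big).
\]
Since $R_0\ge n^4/\kappa$, the first term on the right is absorbed by the left side. Hence $i_0\le\poly(n)R$, that is, $L\le\poly(n)\Delta$. For $K$ large this contradicts $L\ge\Delta(\log T)^K$.
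\end{proof}

\begin{proof}[Proof of Theorem~\ref{segr}]
On the event of Proposition~\ref{rect}, apply Proposition~\ref{wind} with $i_0=1$ and $R=R_0+3D(T)+6n$. By \eqref{anchor}, the points $z_{-1},z_0,z_1$ stay in the disc of radius $R$ up to time $T$. So all events of these three blocks have $\phi_\ev\ge c_0R^{-2}$. Also $Y\le C_0n/\varepsilon$ at all times, which bounds $|\mc W(0)|$ too. Hence, on $(0,T]$,
\[
N_{-1}+N_0+N_1\le\poly(n)\,(1+D(T))^2 .
\]
By Lemma~\ref{area}, $Q_{-1,1}(0,T)$ obeys a bound of the same form.

By Proposition~\ref{hardy}, Lemma~\ref{second} applies with $a=-1$, $b=1$ and
\[
U_0=n^{-K_1}q^k\mb 1_{\mc S_{k,r}}-\lambda-q^{k+r}.
\]
Outside a further event of probability $e^{-n}$, the time which block $0$ spends in $\mc S_{k,r}$ up to $T$ is therefore at most
\[
\poly(n)\big[(1+D(T))^2q^{-k}+Tq^r\big].
\]
Outside $\mc S_{k,r}$ all cores have more than $k$ sites. So $\{1,\dots,k\}$ contains at most two consecutive colors, and it is $r$-ordered.
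\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K_0$ be a value of $K$ valid in Theorems~\ref{block} and~\ref{segr}. Let $T$ be a power of $2$, and set $L=(\log T)^{2K_0+2}$ and $\Delta=\sqrt L\log T$. Then $L=\Delta(\log T)^{K_0}$.

By Hoeffding's inequality, $\eta_0$ is $(L,\Delta)$-balanced around every site $|x|\le2T$, except with probability $O(T^{-2})$. By Theorem~\ref{block} and translation invariance, outside another event of probability $O(T^{-2})$ all currents through these bonds are at most $3L$ up to time $T$. An interval of length $30L$ in $[-T,T]$ initially contains at least $9L$ particles of each species, and it loses at most $6L$ of them. This gives (i).

Let $k$ and $r$ be the integer parts of $\beta^{-1}\log T-K'\log\log T$ and $K'\log\log T$. Apply Theorem~\ref{segr} to each interval of $k$ sites which starts in $[-(\log T)^a,(\log T)^a]$. Outside an event of probability $O(T^{-2})$, the set of times at which one of them is not $r$-ordered has measure at most
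\[
C_0L^2(\log T)^{a+K_0-\beta K'}\,T .
\]
This is at most $T/(\log T)^2$ if $K'$ is large.

By the Borel--Cantelli lemma, these bounds hold almost surely for all large powers of $2$. For a general $T$, use the next power of $2$ and increase the constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
An $r$-ordered interval has at most $r+2$ unequal bonds, and $r/k\to0$ in Theorem~\ref{main}(ii). By translation invariance and bounded convergence, the time average of the probability that the bond $0$ is unequal tends to zero. So every limit point is supported on constant configurations. The three weights are equal by cyclic symmetry.
\end{proof}

\section{Appendix}

We prove \eqref{crudeeq}. Consider configurations on $M$ sites with $a$, $b$, $c$ particles of species $A$, $B$, $C$. Let $\exc(\eta)$ be $E(\eta)$ minus the minimum of $E$ for these particle numbers.

\begin{lemma}\label{comb}
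\begin{enumerate}
\item[(i)] If $\eta$ has $r$ disjoint unequal bonds, all involving the same two species, then $\exc(\eta)\ge\binom r2$.
\item[(ii)] Let $j\ge1$. If $\eta$ contains the word $(\alpha-1)\alpha^j(\alpha+1)$, then $\exc(\eta)\ge M/3-j$. If it contains $(\alpha+1)\alpha^j(\alpha-1)$, then $\exc(\eta)\ge M/3-1$.
\item[(iii)] There is a minimizer of $E$ which can be reached from every $\eta$ by nearest neighbor transpositions along which $E\le E(\eta)+M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By cyclic symmetry assume that $b\ge a,c$. Write $E=E_{BA}+E_{CB}+E_{AC}$ according to the species of the pairs counted. A triple of particles of distinct species contains one such pair if it is in cyclic order, and two otherwise. Let $\mc N$ be the number of triples of the second kind. Then $cE_{BA}+aE_{CB}+bE_{AC}=abc+\mc N$, so
\begin{equation}\label{ident}
b\,(E-ac)=\mc N+(b-c)E_{BA}+(b-a)E_{CB}.
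\end{equation}
Thus the minimum of $E$ is $ac$, and it is attained at $A^aB^bC^c$.

(i) Suppose that the two species are $A$ and $B$. Any two of the bonds contribute a pair to $E_{BA}$. Together with any particle $C$, they also contribute a triple to $\mc N$. So the right side of \eqref{ident} is at least $c\binom r2+(b-c)\binom r2$. The case of $B$ and $C$ is symmetric. For $A$ and $C$ we have $\mc N\ge b\binom r2$.

(ii) Move the first letter of the word $j-1$ steps to the right. This raises $E$ by $j-1$ in the first case and does not raise it in the second. Three distinct species are now adjacent. They contain at least one counted pair, and each other particle forms exactly one counted pair with them. So the new energy is at least
\[
(a-1)(c-1)+(M-3)+1=ac+b-1,
\]
and $b\ge M/3$.

(iii) Fix the word formed by the particles $B$ and $C$. Up to a constant, $E$ is a sum over the particles $A$ of a function of the gap of this word in which each one sits. Move them one at a time to a gap minimizing this function. Do the same for $B$, and then for $C$. The function to be minimized is strictly monotone along a pure block, so no block already formed is split. We reach a configuration with at most three blocks, and no completed move has raised $E$.

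If three blocks are not in cyclic order, exchange the first two, which lowers $E$. Any cyclic order is turned into $A^aB^bC^c$ by moving an end block to the other end. In these operations we again move one particle at a time. The energy is affine in the number of particles moved, and hence nonincreasing. During the move of a single particle it varies by at most $M$.
\end{proof}

\begin{lemma}\label{crude}
Inequality \eqref{crudeeq} holds.
\end{lemma}

\begin{proof}
Let $M=12m$. On $M$ sites with fixed particle numbers, let $\bar\pi$ be the normalized measure $\pi$, and $\bar{\mc D}$ the correspondingly normalized Dirichlet form. Let $\mc B=\{\exc\ge M/6\}$.

Bonds carrying the same ordered pair of distinct species are disjoint. By Lemma~\ref{comb}(i), a configuration with excess $l\ge1$ therefore has at most $18\sqrt l$ unequal bonds. So
\[
\bar\pi(\mc B)\le\sum_{l\ge M/6}3(2M)^{18\sqrt l}q^l\le q^{M/12}\le n^{-20}.
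\]
There are at most $3^M$ configurations, and the paths of Lemma~\ref{comb}(iii) can be taken without repetitions. Each jump on the path from $\eta$ has weight at least $q^M\bar\pi(\eta)$. The Cauchy--Schwarz inequality along these paths gives $\operatorname{Var}_{\bar\pi}(g)\le9^Mq^{-M}\bar{\mc D}(g)$. Since $M\le C_0\log n$,
\begin{equation}\label{local}
\bar\pi(g^2;\mc B)\le2\operatorname{Var}_{\bar\pi}(g)+2\bar\pi(\mc B)\bar\pi(g)^2\le\poly(n)\bar{\mc D}(g)+2n^{-20}\bar\pi(g^2).
\end{equation}

Now let $\eta\in\mc G^c$ be a configuration on $\{1,\dots,n\}$. We claim that its restriction to some window of $M$ sites lies in $\mc B$. If $\eta$ is layered, it has a core with fewer than $2m$ sites, and Lemma~\ref{comb}(ii) applies. If not, choose $x<z$ with $y(z)\le y(x)-2$ and $z-x$ minimal. Then $\eta$ reads $(\alpha+1)\alpha^j(\alpha-1)$ on $[x,z]$, for some $j\ge1$. If this word fits in a window, Lemma~\ref{comb}(ii) applies again. Otherwise some window reads $(\alpha+1)\alpha^{M-1}$, which has excess $M-1$.

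Apply \eqref{local} in each window, fixing the configuration outside it and the particle numbers inside it. Summing, we obtain
\[
\pi(g^2;\mc G^c)\le\poly(n)\,\mc D(g)+2n^{-19}\pi(g^2),
\]
which implies \eqref{crudeeq}.
\end{proof}

\end{document}
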